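\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{assA}{Assumption A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Examples}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\overline{\kappa}}

\begin{document}

\title[Absorption and explosion of branching processes with catastrophes]
{Necessary and sufficient conditions for absorption and explosion of continuous-state nonlinear branching processes with catastrophes}
\author{Claude}
\date{Autonomous unpublished manuscript}

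\begin{abstract}
We consider the population model of Marguet and Smadi, a diffusion with positive jumps and multiplicative catastrophes, all with state-dependent rates. We characterise absorption in finite time under the standing assumption of the model alone. Under a monotonicity condition, the criterion becomes an integral test of Grey type. For non-oscillating coefficients, we characterise explosion by a version of Feller's test, which includes the critical regime and allows any law for the catastrophes. Examples show that both integral tests fail for oscillating coefficients. We deduce a necessary and sufficient condition for almost sure absorption.
\end{abstract}

\maketitle

\section{Introduction}

We study the boundary behaviour of the continuous-state nonlinear branching processes with catastrophes of Marguet and Smadi \cite{MS}. Such a process models the parasite load along a line of dividing cells. It has a drift, a diffusive part and positive jumps, and at each catastrophe it is multiplied by a random factor $\Theta\in(0,1)$. Theorems 3.3 and 4.1 of \cite{MS} give sufficient conditions for the process to reach $0$ or $\infty$ in finite time, and other sufficient conditions for it not to. Our aim is to replace them by equivalences.

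For absorption, we obtain a criterion which needs no additional hypothesis (Theorem \ref{thm:volterra}). It involves a linear Volterra equation with an explicit kernel, in which the catastrophes do not appear. One may hope that it always reduces to the natural analogue of Grey's integral test. We prove this under a monotonicity condition (Corollary \ref{cor:grey}) and disprove it in general (Proposition \ref{prop:counter}). For explosion, we show that the right criterion is Feller's test for the diffusion with the same truncated drift and variance as the logarithm of the process, with one more term accounting for the largest catastrophes (Theorem \ref{thm:feller}). No moment of $\ln\Theta$ is required. This test does need some regularity of the coefficients and a mild condition on the positive jumps. For arbitrary coefficients, our conditions for explosion and non-explosion are only sufficient, although they contain those of \cite{MS}.\\

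The classical boundary tests are those of Feller \cite{Feller} for diffusions and of Grey \cite{Grey} for continuous-state branching processes (CSBPs). Grey's test was extended to L\'evy environments in \cite{HLX}, and to time-changed spectrally positive L\'evy processes in \cite{Li,LZ}. In the latter models all the rate functions are proportional. Unrelated rate functions were first considered, without catastrophes, by Li, Yang and Zhou \cite{LYZ}, whose sufficient conditions were sharpened in \cite{MS}. Ma, Yang and Zhou \cite{MYZ} proved, again without catastrophes, that a boundary is not reached if the drift of the logarithm does not point towards it. This settled the critical case for power coefficients and stable jumps. Sharp results are known for several other structured models \cite{BY,DK,FR,LSW,MZ}, some of which allow positive jumps with infinite mean, which we do not consider.

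Several of our tools come from earlier work. Test function criteria go back to Chen and to Meyn and Tweedie, see \cite{Chen,MT}. Theorem \ref{thm:volterra} is a continuous-state counterpart of the recursive criteria for single birth chains in \cite{Chen}. Volterra equations for processes with one-sided jumps appear in \cite{CPRY,NY}, with kernels built from scale functions rather than from the coefficients. The three regimes of our explosion test are those of Lamperti's recurrence problem \cite{Lamperti}. Truncated moments, tail conditions and perturbed scale functions are used for that problem in \cite{DKW}. See also \cite{GMPW} for heavy tails and \cite{MP} for the explosion of Markov chains.\\

Section \ref{sec:model} recalls the model. Sections \ref{sec:abs} and \ref{sec:expl} deal with absorption and explosion. Section \ref{sec:sing} treats coefficients which are singular at $0$, and Section \ref{sec:long} the long time behaviour. All proofs are in Section \ref{sec:proofs}.\\

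We write $\R_+=[0,\infty)$, $\R_+^*=(0,\infty)$ and $u^\pm=\max(\pm u,0)$. The letters $c$ and $C$ denote positive constants which may change from line to line. Two non-negative functions are \emph{comparable}, written $f_1\asymp f_2$, if $cf_1\le f_2\le Cf_1$ near the boundary under study. Convergence of an integral or a series always refers to a neighbourhood of that boundary, and $1/0=\infty$.

\section{Definition of the population process}\label{sec:model}

The process $X$ solves
\begin{align}\label{eq:sde}
X_t=X_0&+\int_0^tg(X_s)ds+\int_0^t\sqrt{2\sigma^2(X_s)}\,dB_s+\int_0^t\int_0^{p(X_{s-})}\int_{\R_+}z\,\widetilde Q(ds,du,dz)\\
&+\int_0^t\int_0^{r(X_{s-})}\int_0^1(\theta-1)X_{s-}\,N(ds,du,d\theta).\nonumber
\end{align}
The three noises are independent: a Brownian motion $B$, a compensated Poisson measure $\widetilde Q$ of intensity $ds\,du\,\pi(dz)$, and a Poisson measure $N$ of intensity $ds\,du\,\kappa(d\theta)$. Here $\kappa$ is an arbitrary probability measure on $(0,1)$. We let $\Theta$ have law $\kappa$, and put
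\[
\xi:=-\ln\Theta,\qquad \bk(t):=\P(\xi\ge t).
\]
Except in Section \ref{sec:sing}, the standing assumption of \cite{MS} is in force.

\begin{assA}
The functions $\sigma,p,r$ are non-negative and $g(0)=\sigma(0)=p(0)=0$. On each compact subset of $\R_+$, the functions $p$ and $r$ are Lipschitz, $\sigma$ is $1/2$-H\"older, and $|g(x)-g(x')|\le C|x-x'|(1-\ln|x-x'|)$ for $0<|x-x'|\le1$. Moreover $p$ is non-decreasing and $\int(z\wedge z^2)\pi(dz)<\infty$.
\end{assA}

By \cite[Proposition 2.1]{MS}, which rests on \cite{PP}, Equation \eqref{eq:sde} then has a pathwise unique non-negative strong solution, absorbed at $0$ and $\infty$. It is a strong Markov process with generator
\begin{align*}
\G f(x)=g(x)f'(x)+\sigma^2(x)f''(x)&+p(x)\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz)\\
&+r(x)\,\E[f(\Theta x)-f(x)].
\end{align*}
For $x>0$, let $\tau^-(x)$ and $\tau^+(x)$ be the first passage times of $X$ strictly below and above $x$. Let $\tau^-(0)$ be the hitting time of $0$, and $\tau^+(\infty):=\lim_n\tau^+(n)$. We say that $0$ is \emph{accessible} if $\P_x(\tau^-(0)<\infty)>0$ for some $x>0$, and that $\infty$ is accessible if $\P_x(\tau^+(\infty)<\infty)>0$ for some $x>0$.

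The function
\[
K(z):=\int_z^\infty(t-z)\pi(dt),\qquad z>0,
\]
is non-increasing and integrable near $0$. By Taylor's formula,
\begin{equation}\label{eq:K}
\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz)=\int_0^\infty K(z)f''(x+z)dz.
\end{equation}
In particular,
\[
I(x):=\int\Big(\frac zx-\ln\Big(1+\frac zx\Big)\Big)\pi(dz)=\int_0^\infty\frac{K(z)}{(x+z)^2}dz .
\]
Hence $x^2I(x)$ is non-decreasing, and splitting the last integral at $z=x$ gives
\begin{equation}\label{eq:I}
\frac14\int_0^xK(z)dz\le x^2I(x)\le2\int_0^xK(z)dz.
\end{equation}

\section{Absorption of the process}\label{sec:abs}

For $b\in(0,1)$ and $\eps>0$, consider the equation
\begin{equation}\label{eq:volterra}
(\sigma^2(x)+\eps)\,v(x)=1+\int_0^{b-x}\big(z+g(x)-p(x)K(z)\big)v(x+z)dz,\qquad 0\le x\le b.
\end{equation}
After division by $\sigma^2+\eps$, the integral operator is a contraction for the norm $\sup_x e^{\beta x}|v(x)|$ when $\beta$ is large. So \eqref{eq:volterra} has a unique continuous solution $v_{b,\eps}$, which is the sum of its Neumann series. Put
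\[
F_{b,\eps}(x):=1+\int_0^{b-x}z\,v_{b,\eps}(x+z)dz.
\]

\begin{thm}\label{thm:volterra}
Under Assumption A, the boundary $0$ is accessible if and only if
\begin{equation}\label{eq:crit}
\sup_{0<x<b}\ \liminf_{\eps\to0}F_{b,\eps}(x)<\infty\qquad\text{for some }b\in(0,1).
\end{equation}
In that case $\P_x(\tau^-(0)<t)\to1$ as $x\to0$, for every $t>0$. In particular, the accessibility of $0$ depends neither on $r$ nor on $\kappa$.
\end{thm}

The parameter $\eps$ is only there because $\sigma$ may vanish. If $\sigma>0$ on $(0,1)$, the contraction is uniform in $\eps\ge0$ on each $[x,b]$ with $x>0$, and \eqref{eq:crit} says that $F_{b,0}$ is bounded.

We now look for an integral test. The size of the fluctuations at $x$ is measured by
\[
A(x):=\frac{\sigma^2(x)}{x^2}+p(x)I(x).
\]

\begin{thm}\label{thm:grey}
Suppose that Assumption A holds, and let $\gamma(x):=\max_{[0,x]}g^-$.
\begin{itemize}
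\item[i)] If $\displaystyle\int_0^b\frac{dx}{xA(x)+\gamma(x)}=\infty$ for every $b>0$, then $0$ is not accessible.
\item[ii)] If there is $a\in(0,1)$ such that $aA(x)>g(x)/x$ for small $x$ and
\[
\sum_n\ \sup_{2^{-n}\le x\le2^{1-n}}\frac1{aA(x)-g(x)/x}<\infty,
\]
then $0$ is accessible.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:grey}
Suppose that Assumption A holds, together with one of the following conditions near $0$:
\begin{itemize}
\item[a)] $A$ is comparable to a monotone function;
\item[b)] $g(x)=O(x)$ and $\sigma$ is comparable to a non-decreasing function.
\end{itemize}
Then $0$ is accessible if and only if
\begin{equation}\label{eq:grey}
\int_0\frac{dx}{xA(x)}<\infty.
\end{equation}
\end{cor}

Case b) includes every model with $\sigma\equiv0$ and a Lipschitz drift, whatever $p$ and $\pi$. For a CSBP, \eqref{eq:grey} is Grey's condition, since $t-\ln(1+t)$ and $e^{-t}-1+t$ are both of order $t\wedge t^2$.

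\begin{rem}
The conditions of \cite[Theorem 3.3]{MS} bear on $g(x)/x-a\sigma^2(x)/x^2-p(x)I_a(x)$, where
\[
I_a(x)=\int\Big(\frac zx-\frac{(1+z/x)^{1-a}-1}{1-a}\Big)\pi(dz)=a\,x^{a-1}\int_0^\infty\frac{K(z)}{(x+z)^{1+a}}dz.
\]
We have $I_a\le I$ for $a<1$, and $I_a\ge cI$ for $a>1$ by \eqref{eq:I}. With $y=\ln(1/x)$, Assumption A gives $g(x)/x=O(y)$. So Condition (SN0) of \cite{MS} forces $A=O(y)$, and Condition (LN0) forces $A\ge cy(\ln y)^{1+\eta}$ for some $\eta>0$. Theorem \ref{thm:grey} thus contains points i) and ii) of \cite[Theorem 3.3]{MS}. Point iii) follows from Theorem \ref{thm:long} below.
\end{rem}

The test \eqref{eq:grey} is not valid under Assumption A alone.

\begin{prop}\label{prop:counter}
There are coefficients satisfying Assumption A, with $g\equiv r\equiv0$ and $\pi$ stable, for which \eqref{eq:grey} holds and $0$ is not accessible.
\end{prop}

\section{Explosion of the process}\label{sec:expl}

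Near infinity the catastrophes matter, and we work on the logarithmic scale. For $y>0$ and $x=e^y$, put
\begin{align*}
H(y)&:=\frac{g(x)}x-A(x)-r(x)\,\E\big[\xi\wedge\tfrac y2\big],\\
V(y)&:=\frac{\sigma^2(x)}{x^2}+\frac{p(x)}2\int\ln^2\Big(1+\frac zx\Big)\pi(dz)+\frac{r(x)}2\,\E\big[(\xi\wedge\tfrac y2)^2\big],\\
k(y)&:=r(x)\,\bk(y).
\end{align*}
Thus $H$ and $2V$ are the drift and the variance of $\ln X$, with truncated catastrophes. The untruncated drift is the function $H$ of \cite{MS}. The function $k$ is the rate of the catastrophes which send the population into $(0,1]$. We also set
\[
\rho(y):=\frac{yH(y)}{V(y)},\qquad R(y):=V(y)+yH^+(y),
\]
and consider one moment condition and two regularity conditions, as $y\to\infty$.
\begin{itemize}[leftmargin=3.5em]
\item[\textbf{(M)}] $p(x)\int\ln^3(1+z/x)\pi(dz)=O(R(y))$.
\item[\textbf{(R1)}] $V>0$, and each of $R(y)$ and $r(e^y)/R(y)$ is comparable to a monotone function.
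\item[\textbf{(R2)}] One of the following holds: $\limsup\rho<1$ (subcritical case); $\liminf\rho>1$ (supercritical case); $\rho\to1$ and the oscillations of $\rho$ on the intervals $[2^n,2^{n+1}]$ are summable (critical case).
\end{itemize}
Finally, for $\lambda\in\{0,1\}$, let
\begin{equation}\label{eq:J}
m(y):=\int_y^\infty\exp\Big(-\int_y^u\frac{H(t)}{V(t)}dt\Big)du,\qquad
\J_\lambda:=\int^\infty\frac{\lambda+k(y)}{V(y)}\,m(y)\,dy,
\end{equation}
with the convention that $\J_\lambda=\infty$ when $m\equiv\infty$.

\begin{thm}\label{thm:feller}
Suppose that Assumption A and Conditions \textup{(M)}, \textup{(R1)} and \textup{(R2)} hold. Then $\infty$ is accessible if and only if $\J_1<\infty$. In that case $\P_x(\tau^+(\infty)<\infty)\to1$ as $x\to\infty$.

In the subcritical case $\J_\lambda=\infty$. In the supercritical case, $\J_\lambda<\infty$ if and only if
\[
\int^\infty\frac{\lambda+k(y)}{H(y)}dy<\infty.
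\]
\end{thm}

Without the term $k$, the condition $\J_1<\infty$ is Feller's test for the diffusion with generator $Vf''+Hf'$.

\begin{rem}
Condition (M) holds for all $g,\sigma,p,r$ if $\int z^2\pi(dz)<\infty$, or if $\pi((2z,\infty))\le c\,\pi((z,\infty))$ for some $c<1$ and all large $z$. Indeed, $\int_x^\infty\ln^3(1+z/x)\pi(dz)$ is $O(x^{-2})$ in the first case and $O(\pi((x,\infty)))$ in the second. In both cases it is at most $C\int\ln^2(1+z/x)\pi(dz)$, and so is the integral over $(0,x]$.

Suppose that $V>0$. Conditions (R1) and (R2) then hold as soon as $\rho$, $R$ and $r/R$ are eventually monotone. If $\E[\xi^3]<\infty$, they may be checked without the truncation, which changes $\rho$ by $O((1+|\rho|)/y)$ and $R$ by a bounded factor. Functions built from algebraic operations, $\exp$ and $\ln$ are eventually monotone \cite{Hardy}. So the theorem decides explosion for all such coefficients when $\pi$ is stable and $\E[\xi^3]<\infty$.
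\end{rem}

\begin{ex}
We take $\sigma\equiv p\equiv0$, and prescribe $g$ and $r$ for large $x=e^y$.

\emph{A critical case.} Let $\Theta=1/2$ and $r(x)=y^2(\ln y)^\beta$, and choose $g$ so that $\rho=1+\alpha/\ln y$. Then $m\asymp y\ln y$ if $\alpha>1$, and $m\equiv\infty$ otherwise. Explosion is possible if and only if $\alpha>1$ and $\beta>2$. For $\beta\ge0$, neither condition of \cite[Theorem 4.1]{MS} applies.

\emph{Heavy catastrophes.} Let $\bk(t)=t^{-1/2}$ for $t\ge1$, $r(x)=x$ and $g(x)=x^2y^{1/2}(\ln y)^\beta$ with $\beta>0$. Then $\rho\to\infty$ and $H\ge e^y$, but $k/H\asymp y^{-1}(\ln y)^{-\beta}$. Explosion is possible if and only if $\beta>1$, so the term $k$ cannot be omitted.

\emph{Oscillating coefficients.} Let $\Theta=1/2$, $r(x)=x$ and $g(x)=2x^2\sin^2y$. Then $H/V$ is periodic with positive mean, so $m$ is bounded and $\J_1<\infty$. Yet $X$ cannot cross a zero of $g$ upwards, and does not explode. The regularity conditions therefore cannot simply be dropped.
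\end{ex}

For arbitrary coefficients we have the following one-sided tests. As in \cite{MS}, the function $G_a$ is defined by $\G s=-G_as$, where $s(x)=x^{1-a}$.

\begin{prop}\label{prop:osgood}
Suppose that Assumption A holds.
\begin{itemize}
\item[i)] If $H\le(1+k)F$ for large $y$, where $F$ is positive and non-decreasing with $\int^\infty dy/F(y)=\infty$, then $\infty$ is not accessible.
\item[ii)] If there is $a>1$ such that $\E[\Theta^{1-a}]<\infty$, $G_a(x)>0$ for large $x$ and $\sum_n\sup_{[2^n,2^{n+1}]}1/G_a<\infty$, then $\P_x(\tau^+(\infty)<\infty)\to1$ as $x\to\infty$.
\end{itemize}
\end{prop}

This contains points i) and ii) of \cite[Theorem 4.1]{MS}. Indeed, for $a<1$ we have $I_a\le I$ and $(1-\Theta^{1-a})/(1-a)\le\xi\wedge(1-a)^{-1}$, so Condition (SN$\infty$) there implies $H^+(y)=o(y)$. Condition (LN$\infty$) gives $G_a(x)\ge c\ln x(\ln\ln x)^{1+\eta}$.

\section{Absorption of the process with singular coefficients}\label{sec:sing}

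Assumption A makes the drift weak and the rate of catastrophes bounded near $0$. Stronger drifts are allowed in \cite{LYZ,MYZ}, and the method of Section \ref{sec:expl} covers them too.

In this section $g,\sigma,p,r$ are only continuous on $\R_+^*$, with $\sigma,p,r\ge0$, and $\pi$ is as before. Let $X$ be any solution of \eqref{eq:sde} up to $\zeta:=\lim_n\tau^-(1/n)\wedge\tau^+(n)$. \emph{Absorption} now means that $\zeta<\infty$ and $X$ is bounded on $[0,\zeta)$. For $x=e^{-y}$, put
\begin{align*}
H(y)&:=-\frac{g(x)}x+A(x)+r(x)\E[\xi],\\
V(y)&:=\frac{\sigma^2(x)}{x^2}+\frac{p(x)}2\int\ln^2\Big(1+\frac zx\Big)\pi(dz)+\frac{r(x)}2\E[\xi^2],
\end{align*}
and define $\rho$, $R$ and $m$ from these functions as above.

\begin{thm}\label{thm:sing}
Suppose that $\E[\xi^3]<\infty$. Suppose also that, as $y\to\infty$, we have $V>0$ and $p(x)\int\ln^3(1+z/x)\pi(dz)=O(V(y))$, that $R$ is comparable to a monotone function, and that \textup{(R2)} holds. If $\int^\infty m/V<\infty$, the probability of absorption tends to $1$ as $X_0\to0$. Otherwise it is zero for every $X_0>0$.
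\end{thm}

This applies to stable $\pi$ and all coefficients built from algebraic operations, $\exp$ and $\ln$ with $V>0$. The power coefficients of \cite{LYZ,MYZ} are a special case, and the critical case of \cite{MYZ} corresponds to $\rho\equiv0$.

\section{Long time behaviour of the process}\label{sec:long}

We return to Assumption A and to the notation of Section \ref{sec:expl}. A sufficient condition for almost sure absorption is given in \cite[Theorem 6.2]{MS}. We obtain an equivalence, provided that the process can move down from every state:
\begin{itemize}[leftmargin=3.5em]
\item[\textbf{(D)}] For every $x>0$, either $\sigma(x)+r(x)>0$ or $g(x)<p(x)\int z\,\pi(dz)$ (with $0\cdot\infty=0$).
\end{itemize}
In what follows, the event $\{X_t\to\infty\}$ includes explosion.

\begin{thm}\label{thm:long}
Suppose that Assumption A and Condition \textup{(D)} hold, and that $0$ is accessible. Then from every $x>0$ absorption has positive probability, and almost surely either $X$ is absorbed at $0$ or $X_t\to\infty$. If \textup{(M)}, \textup{(R1)} and \textup{(R2)} also hold, there are three cases.
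\begin{itemize}
\item[i)] If $\J_0=\infty$, then $X$ is almost surely absorbed at $0$, from every initial state.
\item[ii)] If $\J_0<\infty=\J_1$, then $X$ does not explode, and $\P_x(X_t\to\infty)\to1$ as $x\to\infty$.
\item[iii)] If $\J_1<\infty$, then almost surely $X$ is absorbed at $0$ or explodes, and the probability of explosion tends to $1$ as $x\to\infty$.
\end{itemize}
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Test functions}

Let $f\in C^2(\R_+^*)$ be bounded near $0$ and $O(x)$ at infinity. Then $\G f$ is locally bounded on $\R_+^*$. For $0<\ell<x<b$ and $T=\tau^-(\ell)\wedge\tau^+(b)$, It\^o's formula gives
\begin{equation}\label{eq:dynkin}
\E_x[f(X_{t\wedge T})]=f(x)+\E_x\Big[\int_0^{t\wedge T}\G f(X_s)ds\Big].
\end{equation}
Boundedness near $0$ is not needed if $r\equiv0$. If $f\in C^2(\R_+)$, we may take $T=\tau^+(b)$. By quasi-left-continuity, if $\lim_{\ell\to0}\tau^-(\ell)$ is finite and at most $\tau^+(b)$, then it equals $\tau^-(0)$ almost surely. The next lemma is standard.

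\begin{lemma}\label{lem:lyap}
Let $f$ be as above, non-negative and monotone.
\begin{itemize}
\item[i)] If $r\equiv0$, $f(0+)=\infty$ and $\G f\le C$ near $0$, then $0$ is not accessible.
\item[ii)] If $r\equiv0$, $f>0$, $f(0+)=0$ and $\G f\le-c$ near $0$, then $0$ is accessible.
\item[iii)] Let $f$ be constant near $0$, with $f(\infty)=\infty$. If $\G f\le C$ near $\infty$, then $\infty$ is not accessible. If $\G f\le0$ near $\infty$, then $\P_x(X_t\to\infty)=0$ for all $x$.
\item[iv)] Let $f>0$ and $f(\infty)=0$. If $\G f\le0$ near $\infty$, then $\P_x(\tau^-(0)=\infty)\to1$ as $x\to\infty$. If $\G f\le-c$ near $\infty$, then $\P_x(\tau^+(\infty)<\infty)\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Each estimate below follows from \eqref{eq:dynkin}.

i) We have $f(\ell)\P_x(\tau^-(\ell)\le t\wedge\tau^+(b))\le f(x)+C_bt$. Let $\ell\to0$, then $t,b\to\infty$.

ii) For small $b$, we have $c\E_x[T]\le f(x)$ and $\P_x(\tau^+(b)<\tau^-(\ell))\le f(x)/f(b)$. Letting $\ell\to0$, absorption has probability at least $1-f(x)/f(b)$.

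iii) The function $\G f$ is bounded above on $\R_+$, so $f(b)\P_x(\tau^+(b)\le t)\le f(x)+Ct$, which excludes explosion. If $\G f\le0$ on $[\ell,\infty)$, then $\P_x(\tau^+(b)<\tau^-(\ell))\le f(x)/f(b)$. So $X$ cannot be unbounded while staying above $\ell$. We conclude by the Markov property at integer times.

iv) For large $\ell$, we have $\P_x(\tau^-(\ell)<\tau^+(\infty))\le f(x)/f(\ell)$. In the second case we also have $c\E_x[\tau^-(\ell)\wedge\tau^+(\infty)]\le f(x)$.
\end{proof}

\begin{lemma}\label{lem:concave}
Let $s(x)=x^\eta$ with $\eta<1$, $\eta\ne0$ and $\E[\Theta^\eta]<\infty$. Put $x_n=2^{-n}$ if $\eta>0$, and $x_n=2^n$ if $\eta<0$. Suppose that $\G s\le-s/t_n$ on $[x_n,2x_n]$ for $n\ge n_0$, where $t_n>0$ and $\sum t_n<\infty$. Then
\[
f(x):=\sum_{n\ge n_0}t_n\big(1-e^{-(x/x_n)^\eta}\big)
\]
is positive, bounded and monotone, tends to $0$ with $s$, and satisfies $\G f\le-c$ on the union of these intervals.
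\end{lemma}

\begin{proof}
We have $f=\Phi(s)$, where $\Phi$ is bounded, increasing, concave and smooth on $\R_+^*$, with $\Phi(0+)=0$. Concavity gives $\G f\le\Phi'(s)\G s$. Keeping only the $n$th term of the series, $s\Phi'(s)\ge ct_n$ on $[x_n,2x_n]$.
\end{proof}

\subsection{Proofs of Section \ref{sec:abs}}

Let $Z$ denote the solution of \eqref{eq:sde} with $r$ replaced by $0$.

\begin{lemma}\label{lem:local}
The boundary $0$ is accessible for $X$ if and only if it is accessible for $Z$. In that case both processes satisfy
\begin{equation}\label{eq:fast}
\lim_{x\to0}\P_x\big(\tau^-(0)<t\wedge\tau^+(b)\big)=1\qquad\text{for all }t,b>0.
\end{equation}
Consequently, accessibility only depends on $\pi$ and on the values of $g,\sigma,p$ near $0$.
\end{lemma}

\begin{proof}
Before $t\wedge\tau^+(b)$, the process $X$ undergoes finitely many catastrophes. None of them sends it to $0$, and between them it evolves as $Z$. So if $0$ is not accessible for $Z$, it is not accessible for $X$.

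Suppose that $0$ is accessible for $Z$. For this process, put $\varphi(x)=\E_x[e^{-\tau^-(0)};\tau^-(0)<\tau^+(n)]$, and choose $n$ and $x$ with $\varphi(x)>0$. Since $Z$ has no negative jumps,
\[
\varphi(x)=\E_x\big[e^{-\tau^-(\ell)};\tau^-(\ell)<\tau^+(n)\big]\,\varphi(\ell),\qquad0<\ell<x.
\]
The expectation tends to $\varphi(x)$ as $\ell\to0$, so $\varphi(0+)=1$. Moreover, \eqref{eq:dynkin} applied to the identity function gives
\begin{equation}\label{eq:up}
b\,\P_x(\tau^+(b)\le t)\le x+t\max_{[0,b]}|g|.
\end{equation}
Letting $x\to0$ and then $t\to0$ proves \eqref{eq:fast} for $Z$. Up to $\tau^+(b)$, the processes $X$ and $Z$ agree until the first atom of $N$ with $u\le\max_{[0,b]}r$. This time is positive and does not depend on $x$, so \eqref{eq:fast} holds for $X$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volterra}]
By Lemma \ref{lem:local}, it suffices to prove the equivalence for $Z$, and we may assume that $g,\sigma,p$ are constant on $[1,\infty)$. Extend them by $0$ on $(-\infty,0]$. Let $Z^\eps$ be a weak solution on $\R$ of the equation of $Z$ with $\sigma^2+\eps$ in place of $\sigma^2$. Denote its law by $\P^\eps_x$ and its generator by $\G_\eps$.

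The coefficients are bounded and continuous, and converge uniformly as $\eps\to0$. So the laws $\P_x^\eps$ are tight, and every limit point solves the martingale problem of $Z$, which is well posed by pathwise uniqueness. Hence $\P^\eps_x\to\P_x$ weakly on the Skorokhod space (see \cite[Theorem IX.4.8]{JS}). By the portmanteau theorem, for $0<\ell<x$,
\begin{equation}\label{eq:port}
\P_x(\tau^-(\ell)<t)\le\liminf_{\eps\to0}\P^\eps_x(\tau^-(\ell)\le t)\le\limsup_{\eps\to0}\P^\eps_x(\tau^-(\ell)\le t)\le\P_x\Big(\inf_{s\le t+1}Z_s\le\ell\Big).
\end{equation}

Let $f=F_{b,\eps}$, extended by $1$ on $[b,\infty)$. Then $f\in C^1$ and $f''=v_{b,\eps}\mathbf 1_{[0,b]}$, where we take the left derivative at $b$. By \eqref{eq:K}, Equation \eqref{eq:volterra} says that
\[
\G_\eps f=f\,\mathbf 1_{(0,b]}\qquad\text{on }\R_+^*.
\]
The function $f$ is non-increasing. Indeed, $v_{b,\eps}(b)>0$, so $f'<0$ just to the left of $b$. If $f'$ had a largest zero $x$ in $(0,b)$, then $f''(x)\le0$ and $f(x+z)\le f(x)$ for all $z\geq 0$. This would give $\G_\eps f(x)\le0<f(x)$, a contradiction.

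It\^o's formula applies to $f$, by mollification from the left and dominated convergence. Thus
\[
\exp\Big(-\int_0^t\mathbf 1_{\{Z^\eps_s\le b\}}ds\Big)f(Z^\eps_t),
\]
stopped at $\tau^-(\ell)$, is a bounded martingale.

Suppose that $0$ is accessible, and choose $b\in(0,1)$ with $\P_b(\tau^-(0)<1)>0$. Starting the martingale from $b$ gives $1\ge e^{-1}F_{b,\eps}(\ell)\,\P^\eps_b(\tau^-(\ell)\le1)$. By \eqref{eq:port},
\[
\limsup_{\eps\to0}F_{b,\eps}(\ell)\le\frac{e}{\P_b(\tau^-(0)<1)}\qquad\text{for all }\ell\in(0,b),
\]
which proves \eqref{eq:crit}.

Conversely, suppose that the supremum in \eqref{eq:crit} is smaller than $C_0$. Start from $x=b/2>\ell$, and stop the martingale at $t\wedge\tau^-(\ell)\wedge\tau^+(b)$. This gives
\[
1\le f(x)\le f(\ell)\,\P^\eps_x(\tau^-(\ell)\le t)+\E^\eps_x\big[e^{-\tau^+(b)};\tau^+(b)<\tau^-(\ell)\big]+e^{-t}f(\ell).
\]
As in \eqref{eq:up}, there is $t_0>0$, independent of $\eps$ and $\ell$, such that $\P^\eps_x(\tau^+(b)\le t_0\wedge\tau^-(\ell))\le3/4$. The middle term is therefore at most $(3+e^{-t_0})/4=:1-2c_0$. Fix $t$ with $C_0e^{-t}\le c_0$. For each $\ell$, there is a sequence $\eps\to0$ along which $f(\ell)\le C_0$, and along it $\P^\eps_x(\tau^-(\ell)\le t)\ge c_0/C_0$. We apply \eqref{eq:port} and let $\ell\to0$, to get $\P_x(\tau^-(0)\le t+1)\ge c_0/C_0$.
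\end{proof}

The next lemma provides the test functions for non-absorption. Their slope at $x$ only involves the interval $[x,2x]$, which is why no condition on $\pi$ is needed.

\begin{lemma}\label{lem:v}
Let $v\ge0$ be continuous on $\R_+^*$ and vanish on $[1,\infty)$, with $\int_0^1xv(x)dx=\infty$. If
\begin{equation}\label{eq:v}
\sigma^2(x)v(x)+\int_0^x\big(p(x)K(z)+g^-(x)\big)v(x+z)dz
\end{equation}
is bounded near $0$, then $0$ is not accessible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} we may take $r\equiv0$. Let $u(x)=\int_x^{2x}v$ and $f(x)=\int_x^\infty u$. Then $f(0+)=\frac12\int xv(x)dx=\infty$, $f'=-u$ and $f''\le v$. For all $s\geq 0$ we have $u(x)-u(x+s)\le\int_0^{s\wedge x}v(x+t)dt$. Integrating over $s\in[0,z]$,
\[
f(x+z)-f(x)-zf'(x)\le\int_0^{x}(z-t)^+v(x+t)dt.
\]
After integration against $\pi$, we see that $\G f(x)$ is at most \eqref{eq:v}. Lemma \ref{lem:lyap} i) concludes.
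\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grey}]
i) There is a function $v$ as in Lemma \ref{lem:v} with $v(x)\le(x^2A(x)+x\gamma(x))^{-1}$. To build it, add up continuous functions which obey this bound, have disjoint compact supports accumulating only at $0$, and each contribute at least $1$ to $\int xv(x)dx$. Since $p(x)x^2I(x)$ and $x\gamma(x)$ are non-decreasing,
\[
p(x)x^2I(x)\,v(x+z)\le1\quad\text{and}\quad xg^-(x)\,v(x+z)\le1,\qquad z\ge0.
\]
By \eqref{eq:I}, the expression \eqref{eq:v} is at most $1+4+1$.

ii) Take $r\equiv0$ and $s(x)=x^{1-a}$. We have $s''(x+z)\le-a(1-a)s(x)(x+z)^{-2}$ for $z\ge0$. So \eqref{eq:K} gives
\[
\G s(x)\le-(1-a)s(x)\big(aA(x)-g(x)/x\big).
\]
It remains to apply Lemmas \ref{lem:concave} and \ref{lem:lyap} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grey}]
a) Put $y=\ln(1/x)$ and $F(y)=A(x)$. By Assumption A, $|g(x)|+\gamma(x)\le Cxy$. If $\int^\infty dy/F<\infty$, then $F$ is comparable to a non-decreasing function and $F(y)/y\to\infty$. So Theorem \ref{thm:grey} ii) applies with $a=1/2$.

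If $\int^\infty dy/F=\infty$, then $\int^\infty dy/(F+y)=\infty$. This is clear if $F(y)\ge y$ eventually. Otherwise there are arbitrarily large $y$ such that $F\le Cy$ on $[y/2,y]$, and each of these intervals contributes at least $c$. So Theorem \ref{thm:grey} i) applies.

b) Now $x^2A(x)$ is comparable to a non-decreasing function, so $A(x')\le CA(x)$ for $x/4\le x'\le x$. If \eqref{eq:grey} holds, this gives $\sum_n\sup_{[2^{-n},2^{1-n}]}1/A<\infty$. In particular $A\to\infty$, and Theorem \ref{thm:grey} ii) applies.

If \eqref{eq:grey} fails, then either $A\ge1$ near $0$, or $A\le C$ on intervals $[x/2,x]$ with $x$ arbitrarily small. In both cases $\int_0dx/(xA(x)+x)=\infty$, and Theorem \ref{thm:grey} i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take $\pi(dz)=z^{-5/2}dz$ and $p(x)=x^{3/2}$. Then $K(z)=cz^{-1/2}$, and $pI$ is a positive constant. For $n\ge2$, let $S_n=[2^{-n},2^{-n}(1+n^{-2})]$, and let $\sigma^2(x)$ be the distance from $x$ to $\bigcup_nS_n$. Assumption A holds. So does \eqref{eq:grey}, because
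\[
\int_{2^{-n}}^{2^{1-n}}\frac{dx}{xA(x)}\le\frac C{n^2}+C2^{-n}\int_0^{2^{-n}}\frac{dt}{t+4^{-n}}\le C\big(n^{-2}+n2^{-n}\big).
\]
Let $v$ be continuous on $\R_+^*$ and vanish outside $\bigcup_nS_n$, with $0\le v\le n4^n$ on $S_n$ and $\int_{S_n}v\ge n4^n|S_n|/2$. Then $\int xv(x)dx\ge\sum_n1/(2n)=\infty$ and $\sigma^2v\equiv0$. An interval $[x,2x]$ meets at most three of the $S_n$. As $K$ is non-increasing, each of them contributes to \eqref{eq:v} at most
\[
C2^{-3n/2}\,n4^n\,|S_n|^{1/2}=C.
\]
By Lemma \ref{lem:v}, $0$ is not accessible.
\end{proof}

\subsection{Proofs of Section \ref{sec:expl}}

We first construct test functions for a general operator, defined for large $y$ by
\begin{equation}\label{eq:L}
Lf(y)=H(y)f'(y)+D(y)f''(y)+\int\big(f(y+w)-f(y)-wf'(y)\big)\nu_y(dw).
\end{equation}
Here $D\ge0$, the measure $\nu_y$ is carried by $[-y/2,\infty)$, and the functions $H$ and $V:=D+\frac12\int w^2\nu_y(dw)>0$ are continuous. Define $\rho$, $R=V(1+\rho^+)$ and $m$ as in Section \ref{sec:expl}. For a non-increasing function $h\ge0$ on $\R_+^*$, put
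\[
\J(h):=\int^\infty\frac{R\,h}{V}\,m\,dy,\qquad\delta(y):=\frac1{yR(y)}\int|w|^3\nu_y(dw),
\]
again with $\J(h)=\infty$ if $m\equiv\infty$.

A $C^2$ function on a neighbourhood of $+\infty$ is of \emph{type $\infty$} if it is non-decreasing, unbounded and $O(y^2)$. It is of \emph{type $0$} if it is positive and decreases to $0$. All inequalities below are meant for large $y$.

\begin{prop}\label{prop:L}
Suppose that \textup{(R2)} holds.
\begin{itemize}
\item[i)] If $\J(h)<\infty$, then $\int^\infty yh(y)dy<\infty$. In the supercritical case the converse holds. In the subcritical case $\J(h)=\infty$.
\item[ii)] If $\int^\infty yh(y)dy=\infty$, there is $f$ of type $\infty$ with $Lf\le Rh$.
\item[iii)] Suppose that $\sum_n\sup_{[2^n,2^{n+1}]}\delta<\infty$. If $\J(h)=\infty$, there is $f$ of type $\infty$ with $Lf\le Rh$. If $\J(h)<\infty$, there is $f$ of type $0$ with $Lf(y)\le-cR(y)h(y/2)$.
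\end{itemize}
\end{prop}

\begin{proof}
i) In the subcritical case $m\equiv\infty$. In the critical case $m\ge cy$ and $R\asymp V$. In the supercritical case, fix $\eta>0$ with $\rho\ge1+2\eta$. Then $0\le m\le y/\eta$, and
\[
mR/V\asymp m\rho=y(1+m').
\]
With $\Lambda=2+1/\eta$, the integral of $1+m'$ over $[t,\Lambda t]$ lies between $t$ and $Ct$. As $h$ is monotone, $\J(h)$ and $\int^\infty yh$ both converge if and only if $\sum_n\Lambda^{2n}h(\Lambda^n)$ does.

ii) Let $\hat h(y):=\int h(sy)\chi(s)ds$, where $\chi$ is a smooth probability density supported in $[1,2]$. This function is smooth and non-increasing, and
\begin{equation}\label{eq:hat}
h(2y)\le\hat h(y)\le h(y),\qquad|\hat h'(y)|\le Ch(y)/y\le C\hat h(y/2)/y.
\end{equation}
Take $f'(y)=y\hat h(2y)$, so that $f$ is of type $\infty$. We have $f'(y)\le yh(y)$, and $f''(u)\le\hat h(2u)\le h(y)$ for all $u\ge y/2$. Hence $Lf\le(yH^++V)h=Rh$.

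iii) \emph{Step 1: comparison with a diffusion.} Let $\tilde\rho$ be a smooth function on $[y_0,\infty)$ with $0\le\tilde\rho\le C$ and $|\tilde\rho'|\le C/y$. Let $\tilde h$ be one of the functions $0$, $\hat h$ and $\hat h(\cdot/4)$. Put
\[
M(y)=\int_{y_0}^y\frac{\tilde\rho(u)}udu,\qquad q(y)=e^{-M(y)}\Big(1+\int_{y_0}^ye^{M}\tilde h\Big),\qquad U(y)=\int_{y_0}^yq,
\]
so that $q'=\tilde h-\tilde\rho q/y$. Restricting the integral in $q$ to $[y/4,y/2]$ gives
\begin{equation}\label{eq:qlow}
q(y)\ge cy\,\tilde h(y/2).
\end{equation}
With \eqref{eq:hat}, this yields $|q'|\le Cq/y$ and then $|q''|\le Cq/y^2$. For $u\in[y/2,y]$ we have $q(u)\le Cq(y)$, because $qe^M$ is non-decreasing. For $u\ge y$ we have $q(u)\le q(y)+(u-y)\tilde h(y)\le Cq(y)u/y$. Therefore $U=O(y^2)$ and
\[
\sup_{u\ge y/2}|q''(u)|\le Cq(y)/y^2.
\]
By Taylor's formula, $|LU-Hq-Vq'|\le C\delta Rq/y$. In other words,
\begin{equation}\label{eq:key}
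LU=V\tilde h+\frac{Vq}y\Big(\rho-\tilde\rho+O\big(\delta(1+\rho^+)\big)\Big).
\end{equation}
Moreover, with $\tilde m(y)=e^{M(y)}\int_y^\infty e^{-M}$, Fubini's theorem gives
\begin{equation}\label{eq:Uinf}
U(\infty)=\tilde m(y_0)+\int_{y_0}^\infty\tilde m\,\tilde h.
\end{equation}
We now choose $\tilde\rho$ and $\tilde h$, using that $\delta\to0$.

\emph{Step 2: the subcritical case.} Take $\tilde h=0$ and a constant $\tilde\rho\in(0,1)$ larger than $\limsup\rho$. Then $U$ is of type $\infty$, and $LU\le0$ by \eqref{eq:key}.

\emph{Step 3: the supercritical case.} If $\J(h)=\infty$, use i) and ii). Otherwise take $\tilde\rho=1+\eta$ and $\tilde h=\hat h(\cdot/4)$. Then $\tilde m=y/\eta$, so $U(\infty)<\infty$ by i) and \eqref{eq:Uinf}. Since $\rho-\tilde\rho\ge c(1+\rho)$, we get from \eqref{eq:key} and \eqref{eq:qlow} that
\[
LU(y)\ge cR(y)q(y)/y\ge cR(y)h(y/2).
\]
Take $f=U(\infty)-U$.

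\emph{Step 4: the critical case.} Choose a summable sequence $\eps_n>0$ such that the oscillation of $\rho$ and the supremum of $\delta$ on $[2^{n-1},2^{n+1}]$ are both $o(\eps_n)$. Let $(\psi(\cdot-n))_{n\in\mathbb Z}$ be a smooth partition of unity on $\R$, with $\psi\ge0$ supported in $[-1,1]$. Put
\[
\eps(y)=\sum_n\psi(\log_2y-n)\,\eps_n,\qquad\rho_\pm(y)=\sum_n\psi(\log_2y-n)\big(\rho(2^n)\pm\eps_n\big).
\]
Both $\rho_+$ and $\rho_-$ are admissible choices of $\tilde\rho$ for large $y_0$, and
\[
\rho_\pm-\rho=\pm\eps\,(1+o(1)),\qquad\delta=o(\eps),\qquad\int^\infty\eps(y)\frac{dy}y<\infty.
\]
Hence $\tilde m\asymp m$ for either choice. Since $\rho$ is bounded, we also have $m(2y)\asymp m(y)$ and $R\asymp V$. So, for $\tilde h=\hat h$ and for $\tilde h=\hat h(\cdot/4)$, \eqref{eq:hat} and \eqref{eq:Uinf} show that $U(\infty)<\infty$ if and only if $\J(h)<\infty$.

If $\J(h)=\infty$, take $\tilde\rho=\rho_+$ and $\tilde h=\hat h$. By \eqref{eq:key}, $LU\le V\hat h\le Rh$, and $f=U$ is suitable. If $\J(h)<\infty$, take $\tilde\rho=\rho_-$ and $\tilde h=\hat h(\cdot/4)$. Then $LU(y)\ge V(y)h(y/2)$, and $f=U(\infty)-U$ is suitable.
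\end{proof}

We now return to $X$. For $x=e^y$, let $D(y)=\sigma^2(x)/x^2$. Let $\nu_y$ be the sum of the image of $p(x)\pi$ under $z\mapsto\ln(1+z/x)$ and of $r(x)$ times the law of $-(\xi\wedge\frac y2)$. With $H$ as in Section \ref{sec:expl} and $L$ as in \eqref{eq:L}, a direct computation gives
\begin{equation}\label{eq:GL}
\G(f\circ\ln)(x)=Lf(y)+r(x)\,\E\big[f(y-\xi)-f(y/2);\ \xi>y/2\big].
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\lambda\in\{0,1\}$.
\begin{itemize}
\item[i)] Suppose that $Lf\le C(\lambda+k)$ for some $f$ of type $\infty$. Then $\infty$ is not accessible. If $\lambda=0$, then also $\P_x(X_t\to\infty)=0$ for all $x$.
\item[ii)] Suppose that $Lf(y)\le-c\big(\lambda+r(e^y)\bk(y/2)\big)$ for some $f$ of type $0$. Then $\P_x(\tau^-(0)=\infty)\to1$ as $x\to\infty$. If $\lambda=1$, then also $\P_x(\tau^+(\infty)<\infty)\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
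Note that $Lf(y)$ only involves the values of $f$ on $[y/2,\infty)$.

i) After adding a constant, extend $f$ to a non-decreasing $C^2$ function on $\R$ which vanishes on $(-\infty,0]$. Keeping only the event $\{\xi\ge y\}$ in \eqref{eq:GL}, we get for large $y$
\[
\G(f\circ\ln)(x)\le C(\lambda+k(y))-k(y)f(y/2)\le C\lambda.
\]
Apply Lemma \ref{lem:lyap} iii).

ii) Choose $y_1$ so large that the hypothesis holds on $[y_1,\infty)$ and $2f(y_1/2)\le c$. Redefine $f$ on $(-\infty,y_1/2)$ so that it is $C^2$, non-increasing and bounded by $c$ on $\R$. By \eqref{eq:GL}, $\G(f\circ\ln)(x)\le-c\lambda$ for $y\ge y_1$. Apply Lemma \ref{lem:lyap} iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feller}]
We prove the following statement for $\lambda\in\{0,1\}$:
\begin{equation}\label{eq:claim}
\text{Lemma \ref{lem:transfer} i) applies if $\J_\lambda=\infty$, and Lemma \ref{lem:transfer} ii) applies if $\J_\lambda<\infty$.}
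\end{equation}

Suppose first that $\lambda=1$ and that $R$ is bounded. Proposition \ref{prop:L} with $h\equiv1$ gives $\J_1=\infty$, and a function $f$ of type $\infty$ with $Lf\le C$. In the supercritical case $\int^\infty dy/H$ also diverges. So all assertions hold in this situation.

In all other situations, (R1) shows that $\lambda/R$ is comparable to a non-increasing function $h_0$. The function $r/R$ is bounded, because $V\ge r\,\E[(\xi\wedge1)^2]/2$. By (R1), it is thus comparable to a bounded non-increasing function $\beta$ on $\R_+^*$. Let $h=h_0+\beta\,\bk$. This function is non-increasing, and
\[
Rh\asymp\lambda+k,\qquad R(y)h(y/2)\ge c\big(\lambda+r(e^y)\bk(y/2)\big).
\]
In particular $\J_\lambda<\infty$ if and only if $\J(h)<\infty$. In the supercritical case $yh\asymp(\lambda+k)/H$. The last two assertions of the theorem thus follow from Proposition \ref{prop:L} i).

If $\int^\infty yh=\infty$, then \eqref{eq:claim} follows from Proposition \ref{prop:L} i) and ii). Otherwise, the numbers $d_j:=4^j\beta(2^j)\bk(2^j)$ are summable. By (M), for $y\in[2^n,2^{n+1}]$,
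\[
\delta(y)\le\frac Cy+\frac{C\beta(y)}y\int_0^yt^2\,\bk(t)dt\le C2^{-n}+C\sum_{j=0}^n2^{j-n}d_j.
\]
The right-hand side is summable in $n$, and \eqref{eq:claim} follows from Proposition \ref{prop:L} iii). Taking $\lambda=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osgood}]
For i), let $h=1/F$ and $f'=\hat h$, with $\hat h$ as in \eqref{eq:hat}. Then $f$ is concave and of type $\infty$, so $Lf\le Hf'\le1+k$. Lemma \ref{lem:transfer} i), whose proof does not use that $V>0$, concludes. Point ii) follows from Lemma \ref{lem:concave} with $\eta=1-a$ and Lemma \ref{lem:lyap} iv).
\end{proof}

\subsection{Proof of Section \ref{sec:sing}}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
In the variable $y=-\ln x$, the generator has the form \eqref{eq:L}, with a jump measure $\mu_y$ on $\R$ such that $\int|w|^3\mu_y(dw)\le CV(y)$. Let $L$ be the operator obtained by replacing each jump $w$ by $w\vee(-y/2)$. Then
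\begin{equation}\label{eq:GL0}
\G\big(f\circ(-\ln)\big)(x)=Lf(y)+\int_{w<-y/2}\big(f(y+w)-f(y/2)\big)\mu_y(dw),
\end{equation}
and $\mu_y((-\infty,-y/2))\le CV(y)y^{-3}$.

The replacement changes $H$ by $O(V/y^2)$ and $V$ by $O(V/y)$. So it changes $\rho$ by $O((1+|\rho|)/y)$, and $R$ by a bounded factor. It therefore preserves (R2). It also preserves the convergence of $\J(h)$: in the critical case $m$ changes by a bounded factor, and in the other cases this follows from the proof of Proposition \ref{prop:L} i). Finally $\delta=O(1/y)$, so Proposition \ref{prop:L} iii) applies to $L$.

If $R$ is bounded, let $h\equiv1$; then $\J(h)$ and $\int^\infty m/V$ are both infinite. Otherwise let $h$ be non-increasing with $h\asymp1/R$. In both cases $Rh\le C$, and $\J(h)<\infty$ if and only if $\int^\infty m/V<\infty$.

If $\J(h)=\infty$, there is $f$ of type $\infty$ with $Lf\le C$. Extend it as in Lemma \ref{lem:transfer} i), and put $\varphi=f\circ(-\ln)$. By \eqref{eq:GL0}, $\G\varphi$ is bounded above on $(0,b]$ for every $b$. Formula \eqref{eq:dynkin} holds for $\varphi$, because $f=O(y^2)$ and $\E[\xi^2]<\infty$. Hence $\varphi(\ell)\P_x(\tau^-(\ell)\le t\wedge\tau^+(b))\le\varphi(x)+C_bt$, which excludes absorption.

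If $\J(h)<\infty$, then also $\J(h+y^{-3})<\infty$. This follows from Proposition \ref{prop:L} i) in the supercritical case. In the critical case it follows from $m(y)\le C\exp(\int_{y_0}^y\rho(t)dt/t)\le Cy^{3/2}$. So there is $f$ of type $0$ with $Lf\le-c(1+Vy^{-3})$. Modify it as in Lemma \ref{lem:transfer} ii), so that its supremum is small enough, and put $\varphi=f\circ(-\ln)$. By \eqref{eq:GL0}, $\G\varphi\le-c$ on some $(0,b]$. Then \eqref{eq:dynkin} gives $\E_x[\zeta\wedge\tau^+(b)]<\infty$ and $\P_x(\tau^+(b)<\zeta)\le\varphi(x)/\varphi(b)$, which tends to $0$ with $x$.
\end{proof}

\subsection{Proof of Section \ref{sec:long}}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $u(x)=\P_x(\tau^-(0)<\infty)$. By Theorem \ref{thm:volterra}, there is $\ell>0$ such that $u\ge1/2$ on $[0,\ell]$. Fix $n>\ell$, and let $f_\beta(x)=e^{-\beta x}$. The ratio
\[
\frac{\G f_\beta(x)}{\beta f_\beta(x)}=-g(x)+\beta\sigma^2(x)+p(x)\int\frac{e^{-\beta z}-1+\beta z}\beta\,\pi(dz)+r(x)\,\E\Big[\frac{e^{\beta(1-\Theta)x}-1}\beta\Big]
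\]
is continuous in $x$ and non-decreasing in $\beta$. By (D), its limit as $\beta\to\infty$ is positive for each $x>0$. By compactness, there is $\beta$ with $\G f_\beta\ge c$ on $[\ell,n+1]$. Then \eqref{eq:dynkin} shows that $X$ leaves this interval almost surely, and that for $x\in(\ell,n]$,
\[
e^{-\beta n}\le\P_x(\tau^-(\ell)<\infty)+e^{-\beta(n+1)}.
\]
By the strong Markov property, $\inf_{[0,n]}u>0$ for every $n$.

By L\'evy's zero-one law, $u(X_t)$ converges almost surely to the indicator of absorption, as $t\to\infty$ along the rationals. As $X$ is right-continuous, $X_t\to\infty$ almost surely on the event of non-absorption.

Points i) and ii) now follow from \eqref{eq:claim} with $\lambda=0$ and from Theorem \ref{thm:feller}. In case iii), the probability of explosion from $x$ tends to $1$ as $x\to\infty$. A second use of L\'evy's law shows that $X$ explodes almost surely on $\{X_t\to\infty\}$.
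\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} L. Bai and X. Yang. Boundary behaviors for a continuous-state nonlinear Neveu's branching process. arXiv:2212.06435.

\bibitem{Chen} M.-F. Chen. \emph{From Markov Chains to Non-Equilibrium Particle Systems}. World Scientific, second edition, 2004.

\bibitem{CPRY} I. Czarna, J.-L. P\'erez, T. Rolski and K. Yamazaki. Fluctuation theory for level-dependent L\'evy risk processes. arXiv:1712.00050.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel. At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592.

\bibitem{DK} L. D\"oring and A. E. Kyprianou. Entrance and exit at infinity for stable jump diffusions. arXiv:1802.01672.

\bibitem{Feller} W. Feller. The parabolic differential equations and the associated semi-groups of transformations. \emph{Ann. of Math.}, 55:468--519, 1952.

\bibitem{FR} C. Foucart and F. Rebotier. Continuous-state branching processes with L\'evy--Khintchine drift-interaction: Laplace duality and Fellerian extensions. arXiv:2605.06488.

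\bibitem{GMPW} N. Georgiou, M. V. Menshikov, D. Petritis and A. R. Wade. Markov chains with heavy-tailed increments and asymptotically zero drift. arXiv:1806.07166.

\bibitem{Grey} D. R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.}, 11:669--677, 1974.

\bibitem{Hardy} G. H. Hardy. \emph{Orders of Infinity}. Cambridge University Press, 1910.

\bibitem{HLX} H. He, Z. Li and W. Xu. Continuous-state branching processes in L\'evy random environments. arXiv:1601.04808.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{Lamperti} J. Lamperti. Criteria for the recurrence or transience of stochastic process I. \emph{J. Math. Anal. Appl.}, 1:314--330, 1960.

\bibitem{Li} P.-S. Li. A continuous-state polynomial branching process. \emph{Stochastic Process. Appl.}, 129, 2019.

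\bibitem{LSW} P.-S. Li, Y. Shiozawa and J. Wang. Finite explosion for one-dimensional L\'evy driven SDEs and its application to SPDEs. arXiv:2609.21954.

\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou. A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.}, 29:2523--2555, 2019.

\bibitem{LZ} P.-S. Li and X. Zhou. Integral functionals for spectrally positive L\'evy processes. arXiv:1809.05759.

\bibitem{MZ} R. Ma and X. Zhou. Explosion of continuous-state branching processes with competition in a L\'evy environment. \emph{J. Appl. Probab.}, published online, 2023.

\bibitem{MYZ} S. Ma, X. Yang and X. Zhou. Boundary behaviors for a class of continuous-state nonlinear branching processes in critical cases. \emph{Electron. Commun. Probab.}, 26:1--10, 2021.

\bibitem{MS} A. Marguet and C. Smadi. Long time behaviour of continuous-state nonlinear branching processes with catastrophes. \emph{Electron. J. Probab.}, 26, 2021. arXiv:1908.11592.

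\bibitem{MP} M. Menshikov and D. Petritis. Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach. \emph{Stochastic Process. Appl.}, 124, 2014.

\bibitem{MT} S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.}, 25:518--548, 1993.

\bibitem{NY} K. Noba and K. Yamato. Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions. arXiv:2308.09935.

\bibitem{PP} S. Palau and J. C. Pardo. Branching processes in a L\'evy random environment. \emph{Acta Appl. Math.}, 153:55--79, 2018.

\end{thebibliography}

\end{document}
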